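\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\Cc}{\widehat{\C}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\lfloor d/2\rfloor}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Short Chains for Newton Maps]{A Sharp Bound for Chains of Basin Components of Newton Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every pole of every Newton map of degree $d$ can be joined to $\infty$ through at most $\half$ components of the basins of the roots, and that this bound is attained in every degree. Previously, such chains were known to be finite.

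We also bound the level of the Newton graph of a postcritically fixed Newton map linearly in the number of postcritical points. Linear growth occurs already in degree four.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Newton map} of a polynomial $P$ is the rational map $f(z)=z-P(z)/P'(z)$. Its degree $d$ is the number of distinct roots of $P$; we always assume $d\ge3$. The roots are attracting fixed points of $f$, and the only other fixed point is $\infty$, which is repelling. We write $B_\xi$ for the basin of a root $\xi$ and $U_\xi$ for its immediate basin.

The combinatorial theory of these maps rests on a theorem of Drach, Mikulich, R\"uckert and Schleicher \cite[Theorem~1]{DMRS}: from any component of any $B_\xi$ one can reach $\infty$ through finitely many such components, passing from one to the next at iterated preimages of $\infty$. The proof is by contradiction and does not estimate the number of components. In this paper we show that this number has a bound that is uniform over all Newton maps of a given degree, and for the poles we find the best bound.

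\begin{definition}[Chain]
Let $\Pi:=\bigcup_{n\ge0}f^{-n}(\infty)$. A \emph{chain of length $m$} is a curve $\gamma\colon[0,1]\to\Cc$ with times $0=t_0<\dots<t_m=1$ such that all $\gamma(t_i)$ are in $\Pi$ and all other $\gamma(t)$ are in $\bigcup_\xi B_\xi$.
\end{definition}

Thus a chain of length $m$ visits at most $m$ Fatou components. Our main result needs no hypothesis on critical orbits, or on multiplicities of roots or poles.

\begin{Theorem}[Short chains]
\label{Thm_Short}
Let $f$ be a Newton map of degree $d$. For every pole $p$ there is a Jordan curve through $p$ and $\infty$ that meets each of the $d$ basins $B_\xi$ in at most one open arc, and whose finitely many remaining points are in $\Pi$. In particular, $p$ is joined to $\infty$ by a chain of length at most $\half$.

More generally, every point of $f^{-n}(\infty)$ is joined to $\infty$ by a chain of length at most $n\half$. Every component $V$ of $f^{-n}(U_\xi)$ has such a point as an accessible boundary point, so $V$ is connected to $\infty$ through at most $n\half$ further components.
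\end{Theorem}

\begin{Theorem}[The bound is sharp]
\label{Thm_Sharp}
For every $d\ge 3$ there is a hyperbolic postcritically finite Newton map of degree $d$ with a pole $p$ such that every chain from $p$ to $\infty$ visits the basins of at least $\half$ different roots.
\end{Theorem}

We make no claim of sharpness for the bounds in the second paragraph of Theorem~\ref{Thm_Short}.

Our third result concerns the classification in \cite{DMRS}. For a postcritically finite Newton map, the \emph{channel diagram} $\Delta$ is the union of the closures of the fixed internal rays in all $U_\xi$. Let $\Delta_n$ be the component of $f^{-n}(\Delta)$ containing $\infty$. If $f$ is \emph{postcritically fixed}, meaning that each critical orbit ends at a fixed point, then the graph that classifies $f$ in \cite[Theorems~2 and~3]{DMRS} is $\Delta_N$, where $N$ is least such that $\Delta_{N-1}$ contains all critical points. We call $N$ the \emph{level} of the Newton graph. Unlike the length of chains, the level is not controlled by the degree. It is controlled by the postcritical set $P_f$.

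\begin{Theorem}[Level of the Newton graph]
\label{Thm_Level}
If $f$ is a postcritically finite Newton map, then $\Delta_{2|P_f|}$ contains all poles. If $f$ is postcritically fixed, then $N\le3|P_f|$.

Conversely, for every $n\ge1$ there is a postcritically fixed Newton map of degree $4$ with $|P_f|=2n+5$ for which $\Delta_n$ misses a pole and $N\ge n+2$.
\end{Theorem}

For cubic Newton maps, the way basins touch was described by Head \cite{Head}, Tan Lei \cite{Tan} and Roesch \cite{Roesch}; in particular, it is known that each pole is then on the boundary of an immediate basin. In arbitrary degree, the theorem of \cite{DMRS} led to the classification of all postcritically finite Newton maps \cite{LMS}, to puzzles \cite{DLSS} and to rigidity \cite{DS}. The connectivity statement itself was strengthened by Drach, Lodge, Schleicher and Sowinski \cite[Proposition~3.1]{DLSS}, who find circles in some $\Delta_n$ that separate $\infty$ from critical values. These results concern sufficiently large $n$, depending on the map. We are not aware of an earlier bound on the length of chains in terms of $d$, or of an explicit bound on the level.

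The work closest to ours in method is by Wang, Yin and Zeng \cite[Sections~3 and~4]{WYZ}. They build an invariant graph by pulling back Jordan curves through $\infty$ until these hit poles, and they count poles to see that some of the curves must meet. We adopt this scheme, and Lemmas~\ref{Lem_Count} and~\ref{Lem_Grow} are variants of their statements. The counting goes back to \cite{RS} and \cite[Section~2]{DMRS}, and sweeping arguments in the spirit of Lemma~\ref{Lem_Sweep} appear in \cite{DMRS,DLSS}. The new ingredient is an invariant that we call \emph{thinness}. It survives arbitrarily many pull-backs, provided that curves are merged two at a time and are never pulled back while they carry an ``exposed'' pole. Our proof does not use \cite[Theorem~1]{DMRS}.

\smallskip
The paper is organized as follows. Section~\ref{Sec_Lobes} introduces the domains we work with, called lobes, and two operations on them. Theorem~\ref{Thm_Short} is proved in Section~\ref{Sec_Proof} and Theorem~\ref{Thm_Level} in Section~\ref{Sec_Level}. In Section~\ref{Sec_Sharp} we use Thurston's theorem to construct the maps of Theorem~\ref{Thm_Sharp}.

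\subsection{Notation}
A \emph{pole} is a point of $\C$ that maps to $\infty$; there are $d-1$ poles, counted with multiplicity. We set $Q:=f^{-1}(\infty)$, which consists of the poles and $\infty$. Two sets \emph{agree near} a point if they have the same intersection with some neighborhood of it. We often use that a boundary point of a Jordan domain $D$ has arbitrarily small neighborhoods whose intersection with $D$ is connected.

As in \cite{DMRS}, we call $f$ \emph{attracting-critically-finite} if all critical points in $\bigcup B_\xi$ have finite orbits. We need two known facts.

\begin{proposition}[Surgery; {\cite[Section~2]{DLSS}, \cite[Section~3]{DMRS}}]
\label{Prop_Surgery}
For every Newton map there are an attracting-critically-finite Newton map of the same degree and a homeomorphism of $\Cc$ fixing $\infty$ that conjugates the two maps on their Julia sets and sends the basins of the roots onto the basins of the roots. \qed
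\end{proposition}

\begin{proposition}[Immediate basins; {\cite[Proposition~6]{HSS}, \cite[Section~2]{DMRS}}]
\label{Prop_Basins}
Let $f$ be attracting-critically-finite. For each root $\xi$ there are $k\ge2$ and a conformal map $\phi_\xi\colon\disk\to U_\xi$ with $f(\phi_\xi(z))=\phi_\xi(z^k)$. The internal rays that land at $\infty$ are exactly the $k-1$ fixed rays, and $\xi$ is the only postcritical point in $U_\xi$. \qed
\end{proposition}

In particular, $\Delta$ and $\Delta_n$ are defined for all attracting-critically-finite maps.

\section{Lobes and the Poles on Their Boundaries}
\label{Sec_Lobes}

In this section $f$ is attracting-critically-finite. We first thicken the channel diagram, much as in \cite[Section~3]{DMRS}. Fix a root $\xi$, let $k$ be its local degree, and put $\Phi(\zeta):=\phi_\xi(e^{2\pi i\zeta})$ on the upper half plane. Let $s(t)$ be the distance from $t\in\R$ to $\frac1{k-1}\Z$, and set
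\[
\Theta_\xi:=\{\xi\}\cup\Phi\big(\{\zeta:\operatorname{Im}\zeta>s(\operatorname{Re}\zeta)\}\big).
\]
Since $s(kt)\le ks(t)$, we have $f(\Theta_\xi)\subset\Theta_\xi$. The teeth of the graph of $s$ give $k-1$ disjoint open arcs in $U_\xi\sm\Delta$, which we call \emph{basic links}. By Lindel\"of's theorem $\Phi$ has non-tangential limit $\infty$ at the zeros of $s$, so both ends of each basic link tend to $\infty$. Near $\infty$, each end is invariant under $f$. The complement of $\ol\Theta_\xi$ consists of $k-1$ Jordan domains, each bounded by one basic link and $\infty$.

A \emph{link of level $n$} is a component of the preimage of a basic link under $f^{\circ n}$. Links avoid $\Delta$ and all postcritical points. Hence a link is an open arc in a single basin, it maps homeomorphically onto a basic link, and its ends converge to points of $f^{-n}(\infty)$. By lifting the restriction of $\Phi$ to the closed region above one tooth, we see that
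\begin{equation}
\label{Eq_Link}
\text{the endpoints of a link of level $n$ are connected within $f^{-n}(\Delta)$.}
\end{equation}

\begin{definition}[Lobe]
A \emph{lobe} is a Jordan domain $A$ such that
\begin{itemize}
\item[(L1)] $\partial A$ contains $\infty$ and is a disjoint union of finitely many links and points of $\Pi$;
\item[(L2)] $f(\partial A)\subset\ol A$;
\item[(L3)] $f^{-1}(A)$ and $A$ agree near $\infty$.
\end{itemize}
We denote by $r(A)$ the number of roots in $A$, and set
\[
D_A:=\Cc\sm\ol A,\qquad W_A:=D_A\cap f^{-1}(D_A).
\]
\end{definition}

By (L2), $W_A$ is a union of components of $f^{-1}(D_A)$. By (L3), the sets $W_A$, $D_A$ and $f^{-1}(D_A)$ agree near $\infty$.

\begin{definition}[Exposed pole, thin lobe]
A pole on $\partial A$ is \emph{exposed} if it lies in $\ol{W_A}$. The exposed poles and $\infty$ cut $\partial A$ into open arcs, called \emph{segments}. The lobe $A$ is \emph{thin} if every segment contains at most one link in $B_\xi$ for each root $\xi\in A$, and no link in $B_\xi$ for $\xi\notin A$.
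\end{definition}

The boundary of a thin lobe without exposed poles has the form required in Theorem~\ref{Thm_Short}. Our aim is to find such a lobe with a given pole on its boundary.

We begin with a version of the fixed point formula of R\"uckert and Schleicher \cite[Theorem~4.8]{RS}. Our hypotheses are slightly different, so we include a proof.

\begin{lemma}[Fixed points]
\label{Lem_Fixed}
Let $D\subset\C$ be a Jordan domain of the sphere such that $f(\partial D)\cap D=\emptyset$, no root is on $\partial D$, and $f^{-1}(D)$ and $D$ agree near $\infty$. Then for every component $W$ of $D\cap f^{-1}(D)$, the degree of the proper map $f\colon W\to D$ equals the number of fixed points in $\ol W$.
\end{lemma}

\begin{proof}
Let $h\colon\ol D\to\ol\disk$ be a Riemann map, with $h(\infty)=1$ if $\infty\in\partial D$. The map $F:=h\circ f\circ h^{-1}$ is continuous on $h(\ol W)$ and has modulus $1$ on $\partial h(W)$. By Rouch\'e's theorem, for $0<t<1$ the function $F(z)-tz$ has exactly $\deg(f|_W)$ zeros in $h(W)$. As $t\to1$, these accumulate only at fixed points of $F$. We show that each fixed point accounts for exactly one zero.

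A root in $\ol W$ lies in $W$ and gives a simple zero of $F(z)-z$, so this case is clear. If $\infty\in\ol W$, then $W$ and $D$ agree near $\infty$. Hence $F$ extends by reflection to a univalent map near $1$, with $F'(1)>0$. The iterates of its inverse converge uniformly to $1$ near $1$, because $\infty$ is repelling for $f$. Thus $F'(1)>1$. So $F(z)-tz$ has exactly one zero near $1$, and this zero
\[
1-\frac{1-t}{F'(1)-1}+O\big((1-t)^2\big)
\]
lies in $\disk$, hence in $h(W)$.
\end{proof}

\begin{lemma}[Counting poles]
\label{Lem_Count}
Let $A$ be a lobe.
\begin{enumerate}
\item\label{I_Conn} $W_A$ is connected and contains all roots in $D_A$. Its closure contains all poles in $D_A$.
\item\label{I_Exposed} If $A$ has an exposed pole, then $\ol A$ contains at least $r(A)$ poles, counted with multiplicity.
\item\label{I_Full} If $r(A)=d$, then $D_A$ contains no pole.
\end{enumerate}
\end{lemma}

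\begin{proof}
A root in $D_A$ is joined to $\infty$ by a fixed ray. This ray avoids $\partial A$, so it lies in $W_A$. Therefore all roots in $D_A$ belong to the unique unbounded component of $W_A$. Any other component would have no fixed point in its closure, contrary to Lemma~\ref{Lem_Fixed}. Every neighborhood of a pole meets $f^{-1}(D_A)$, and \eqref{I_Conn} follows.

By Lemma~\ref{Lem_Fixed}, the map $f\colon W_A\to D_A$ has degree $1+d-r(A)$. So each point of $D_A$ has $r(A)-1$ preimages in $A$, counted with multiplicity. Suppose $z_n\in W_A$ converge to an exposed pole. The point $z_n$ and the preimages of $f(z_n)$ in $A$ are $r(A)$ preimages of $f(z_n)$, and they accumulate only on $Q\cap\ol A$. By (L3) they do not accumulate at $\infty$. This gives \eqref{I_Exposed}.

If $r(A)=d$, then $f$ is injective on $W_A$. A point of $D_A$ close to $\infty$ then has its only preimage in $W_A$ close to $\infty$. So $\ol{W_A}$ contains no pole, and \eqref{I_Full} follows from \eqref{I_Conn}.
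\end{proof}

Our first operation enlarges a lobe $A$: let $A'$ be the component of $\Cc\sm\ol{W_A}$ that contains $A$.

\begin{lemma}[Growing a lobe]
\label{Lem_Grow}
The set $A'$ is a lobe. It agrees with $A$ near $\infty$, contains the same roots as $A$, and contains no pole from $D_A$. Moreover:
\begin{enumerate}
\item\label{I_Cover} $f\colon\partial A'\to\partial A$ is a covering map, and every pole on $\partial A'$ is exposed for $A'$;
\item\label{I_Thin} if $A$ is thin and has no exposed pole, then $A'$ is thin;
\item\label{I_Other} if $C$ is a lobe with $\ol A\cap\ol C=\{\infty\}$, then $A'\cap C=\emptyset$ and $\ol{A'}\cap\ol C\subset Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=W_A$. The set $f^{-1}(\partial A)$ is a finite union of links and their endpoints, and it contains $\partial W\supset\partial A'$. Since $W$ is open and connected, $\ol W$ is a locally connected continuum without cut points. So $A'$ is a Jordan domain, and it satisfies (L1). Condition (L2) holds because $f(\partial A')\subset\partial A\subset\ol{A'}$. As $W$ and $D_A$ agree near $\infty$, so do $A'$ and $A$; this gives (L3). The statements on roots and on poles from $D_A$ follow from Lemma~\ref{Lem_Count}\eqref{I_Conn}.

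Each link of $\partial A'$ has $W$ on the side opposite to $A'$, and $f(W)=D_A$. So $f$ maps it onto a link of $\partial A$, preserving the boundary orientation. Hence $f\colon\partial A'\to\partial A$ is a covering. A pole on $\partial A'$ is a limit of points $z_n\in W\subset D_{A'}$. Their images tend to $\infty$ in $D_A$, so they eventually lie in $D_{A'}$. Thus the pole is exposed, which proves \eqref{I_Cover}. It follows that every segment of $A'$ maps homeomorphically onto $\partial A\sm\{\infty\}$. Since $f$ preserves each basin, we obtain \eqref{I_Thin}.

In \eqref{I_Other}, both $\partial C\sm Q$ and its image lie in $\ol C\sm\{\infty\}\subset D_A$. So $\partial C\sm Q\subset W$ and $\partial C\subset\ol W$. The connected set $A'$ therefore avoids $\partial C$. As it contains $A$, it avoids $C$ as well. Finally, $\ol{A'}\cap\ol C\subset\partial C\sm W\subset Q$.
\end{proof}

The second operation combines two lobes that touch.

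\begin{lemma}[Merging two lobes]
\label{Lem_Merge}
Let $A_1,A_2$ be disjoint lobes such that $X:=\ol{A_1}\cap\ol{A_2}$ is contained in $Q$ and contains a pole. Then $|X|=2$, and $\Omega:=\Cc\sm(\ol{A_1}\cup\ol{A_2})$ has exactly two components. For either component $E$, the set $A:=\Cc\sm\ol E$ is a lobe. It is thin if $A_1$ and $A_2$ are.
\end{lemma}

\begin{proof}
The set $\Omega$ has $|X|$ components. Each is a Jordan domain bounded by two arcs $\beta_1\subset\partial A_1$ and $\beta_2\subset\partial A_2$ that join consecutive points of $X$.

Suppose $|X|\ge3$. Then for some component $E$, both endpoints of these arcs are poles. The connected set $\Delta$ avoids $\partial E$ and contains $\infty\notin\ol E$. So $\ol E$ contains no fixed point. Since $f(\partial E)$ avoids $\Omega$, Lemma~\ref{Lem_Fixed} shows that points of $E$ have no preimage in $E$. Now $f(\beta_i)$ is a closed curve in the closed disk $\ol{A_i}$, so $f(\partial E)$ is contractible in $\Cc\sm\Omega$. By the argument principle, all points of $\Omega$ have the same number of preimages in $E$. Thus $f(E)\cap\Omega=\emptyset$. The connected set $f(E)\sm X$ then lies in one of the $\ol{A_i}$, say in $\ol{A_1}$. This gives $f(\beta_2)\subset X$, which is absurd. Hence $X=\{\infty,q\}$ for a pole $q$.

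Let $E$ be one of the two components. Conditions (L1) and (L2) for $A$ are inherited from $A_1$ and $A_2$. Near $\infty$, the two lobes and the two components of $\Omega$ form four sectors. The map $f$ preserves the orientation and each of the first two sectors, so it preserves all four. This gives (L3).

Let $q'\ne q$ be an exposed pole of $A_i$ on $\beta_i$. Near $q'$, the set $f^{-1}(D_{A_i})$ consists of finitely many sectors, each mapped onto the sector of $D_{A_i}$ at $\infty$. One of them lies in $D_{A_i}$, because $q'$ is exposed. It lies in $E$, because $E$ and $D_{A_i}$ agree near $q'$, and its image contains the sector of $E$ at $\infty$. So $q'$ is exposed for $A$. Consequently, every segment of $A$ is contained in the union of $\{q\}$, one segment of $A_1$ and one segment of $A_2$. The lobes $A_1$ and $A_2$ contain disjoint sets of roots, all of them in $A$. Therefore thinness is preserved.
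\end{proof}

\section{Proof of Theorem \ref{Thm_Short}}
\label{Sec_Proof}

We shall grow and merge lobes until the required one appears. The following lemma guarantees that this takes finitely many steps. We still assume that $f$ is attracting-critically-finite.

\begin{lemma}[Growing exposes a pole]
\label{Lem_Sweep}
Let $A_0$ be a lobe with $0<r(A_0)<d$, and let $A_{n+1}:=A_n'$. Then some $A_n$ has an exposed pole.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{Lem_Grow}\eqref{I_Cover}, no $\partial A_{n+1}$ contains a pole, so $f\colon\partial A_{n+1}\to\partial A_n$ is a homeomorphism. Choose parametrizations $\gamma_n\colon\mathbb S^1\to\partial A_n$ with $f\circ\gamma_{n+1}=\gamma_n$. We claim that every $t\in\mathbb S^1$ has a neighborhood $I$ such that the spherical diameter of $\gamma_n(I)$ tends to $0$. By compactness, the curves $\partial A_n$ then shrink to $\infty$. This is impossible, since all of them separate the same two roots.

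Put $x_n:=\gamma_n(t)$. If $x_0=\infty$, then all $x_n=\infty$, and the claim holds because $\infty$ is repelling. Otherwise we shall find an index $n$ and a disk $N_0\ni x_n$ with the following property: if $N_j$ is the component of $f^{-j}(N_0)$ containing $x_{n+j}$, then
\begin{equation}
\label{Eq_Overlap}
\text{the number of $j$ with $z\in N_j$ is bounded independently of $z\in\Cc$.}
\end{equation}

If $x_0$ is in a basin, it is not a root. So it lies in a disk $N_0$ that is disjoint from all its forward images. Then the $N_j$ are pairwise disjoint.

Now let $x_0\in\Pi\sm\{\infty\}$. Each $\partial A_m$ contains finitely many points of $\Pi$, and those in $\C$ need more than $m$ iterations to reach $\infty$. So we can first choose $n$ with $x_n\notin\partial A_0$, and then $m>n$ with $x_n\notin\partial A_m$. Since the lobes increase, there is a disk $N_0$ with $x_n\in N_0\subset A_m\sm\ol{A_0}$. The set $N_j$ avoids $\partial A_j\cup\partial A_{m+j}$ and contains $x_{n+j}\in\ol{A_{m+j}}\sm A_j$. Hence $N_j\subset A_{m+j}\sm\ol{A_j}$, and \eqref{Eq_Overlap} holds with the bound $m$.

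By \eqref{Eq_Overlap}, the spherical area of $N_j$ tends to $0$, and there is $j_0$ such that $N_j$ contains no critical point for $j\ge j_0$. On a small disk around $x_{n+j_0}$ we then have branches of $f^{-(j-j_0)}$ that send $x_{n+j_0}$ to $x_{n+j}$ and take values in $N_j$. They omit the roots, so they form a normal family. All limit functions are constant, since the areas tend to $0$. Near $t$, these branches carry $\gamma_{n+j_0}$ to $\gamma_{n+j}$, and the claim follows.
\end{proof}

\begin{proposition}[Every pole is on a thin lobe]
\label{Prop_Main}
Every pole $p$ is on the boundary of a thin lobe without exposed poles.
\end{proposition}

\begin{proof}
By a \emph{system} we mean a finite family of pairwise disjoint thin lobes with the following properties: each lobe contains a root; their union contains all roots but not $p$; and the closures of different lobes meet only in $Q$.

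\textsc{Step 1: the initial system.} For a root $\xi$, let $D_\xi$ be the component of $\Cc\sm\ol\Theta_\xi$ containing $p$. Then $A_\xi:=\Cc\sm\ol{D_\xi}$ contains $\Theta_\xi$ and is a thin lobe, bounded by one basic link. For $\eta\ne\xi$, the curves $\partial A_\eta$ and $\partial A_\xi$ meet only at $\infty$. If $\partial A_\eta$ meets $A_\xi$, then $D_\xi$ avoids $\partial A_\eta$; as $p\in D_\xi\cap D_\eta$, we get $A_\eta\subset A_\xi$. If neither boundary meets the other lobe, then the closed lobes meet only at $\infty$. So the maximal ones among the $A_\xi$ form a system.

\textsc{Step 2: two moves.} Consider a system in which no lobe has the property stated in the proposition. We modify it by one of two moves.

\emph{Merge.} Suppose the closures of two lobes $A_1,A_2$ share a pole. Since $p\notin A_1\cup A_2$, one of the two components $E$ in Lemma~\ref{Lem_Merge} has $p\in\ol E$. Every other lobe of the system lies in $E$ or in the second component. We keep the lobes in $E$ and replace all the rest by the single lobe $\Cc\sm\ol E$. The result is a system with fewer lobes.

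\emph{Grow.} Otherwise, the closures of the lobes are pairwise disjoint in $\C$. If each lobe had an exposed pole, Lemma~\ref{Lem_Count}\eqref{I_Exposed} would give at least $\sum r(A)=d$ poles, but there are only $d-1$. So some lobe $A$ has no exposed pole. By assumption $p\notin\partial A$. Hence $p\in D_A$, and $r(A)<d$ by Lemma~\ref{Lem_Count}\eqref{I_Full}. We replace $A$ by $A'$. By Lemma~\ref{Lem_Grow} the result is again a system.

\textsc{Step 3: termination.} There are at most $d-1$ merges. If the process never stopped, then after the last merge some lobe would be grown infinitely often without acquiring an exposed pole. This contradicts Lemma~\ref{Lem_Sweep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Short}]
By Proposition~\ref{Prop_Surgery} we may assume that $f$ is attracting-critically-finite. The lobe from Proposition~\ref{Prop_Main} has a single segment, so its boundary is the required Jordan curve. The points $p$ and $\infty$ cut it into two chains of total length at most $d$. One of them has length at most $\half$.

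Let $x\in f^{-n}(\infty)$ with $n\ge1$. Then $f^{\circ(n-1)}(x)$ equals $\infty$ or is joined to $\infty$ by a chain of length at most $\half$. Curves can be lifted under branched covers, and a lift of a chain is a chain of the same length. So $x$ lies in $f^{-(n-1)}(\infty)$ or is joined to this set by a chain of length at most $\half$. The bound $n\half$ follows by induction. Finally, if $V$ is a component of $f^{-n}(U_\xi)$, then a lift to $V$ of a fixed ray lands at a point of $f^{-n}(\infty)$.
\end{proof}

\section{The Level of the Newton Graph}
\label{Sec_Level}

\subsection{The Upper Bound}
For postcritically finite maps, we can count the moves in the proof of Proposition~\ref{Prop_Main}.

\begin{lemma}[Growing meets a postcritical point]
\label{Lem_Postcritical}
Let $f$ be postcritically finite, and let $A$ be a lobe with $0<r(A)<d$ such that $\partial A'$ contains no pole. Then $P_f$ meets $A'\sm A$ or $\ol{A'}\sm\ol A$.
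\end{lemma}

\begin{proof}
Put $A_0:=A$, $A_{n+1}:=A_n'$ and $\ell_n:=\partial A_n\cap\C$. If the assertion fails, then $P_f\cap\ell_0=P_f\cap\ell_1$. Since $f(\ell_1)=\ell_0$, this subset of $\Pi\cap\C$ is forward invariant, and hence empty. It follows that $P_f\subset A\cup D_{A'}\cup\{\infty\}$. Choose a tree in the latter set that contains $P_f\cup\{\infty\}$. Its complement is simply connected and contains $\ell_0$ and $\ell_1$, which agree near $\infty$. So $\ell_0$ and $\ell_1$ are homotopic in $M:=\C\sm P_f$, by a homotopy that does not move their ends near $\infty$.

We lift this homotopy under the covering $f\colon f^{-1}(M)\to M$, starting from $\ell_1$. As $f^{-1}(M)\subset M$, we obtain a homotopy of the same kind from $\ell_1$ to a lift of $\ell_1$ with both ends at $\infty$. By uniqueness of lifts and Lemma~\ref{Lem_Grow}\eqref{I_Cover}, this lift is $\ell_2$. So $\ell_2$ contains no pole. By induction, no $\ell_n$ with $n\ge1$ contains a pole. This contradicts Lemma~\ref{Lem_Sweep}, applied to $A_1$.
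\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Level}, upper bounds]
Run the process of Proposition~\ref{Prop_Main} for a pole $p$. We count the growing moves $A\mapsto A'$.

If $\partial A'$ contains a pole, then $A'$ has an exposed pole and is never grown. There are at most $d$ initial lobes and at most $d-1$ lobes created by merges. Hence there are at most $2d-1$ moves of this kind.

For the other moves, let $P^*$ be the set of non-fixed points of $P_f$, and consider the number
\[
\Big|P^*\cap\bigcup A\Big|+\Big|P^*\cap\bigcup\ol A\Big|\le2(|P_f|-d),
\]
where the unions run over the current system. This number never decreases. If $\partial A'$ contains no pole, then $\ol{A'}$ meets the other closed lobes only at $\infty$, by Lemma~\ref{Lem_Grow}\eqref{I_Other}. The point provided by Lemma~\ref{Lem_Postcritical} is not fixed, because $A$ and $A'$ contain the same roots. So the number increases.

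Altogether there are fewer than $n:=2|P_f|$ growing moves, so all links that occur have level less than $n$. By \eqref{Eq_Link} we get $p\in\Delta_n$.

Lifting paths in $\Delta_n$ from the poles to $\infty$ shows, by induction on $j\ge1$, that $f^{-j}(\infty)\subset\Delta_{n+j-1}$. Every component of $f^{-j}(\Delta)$ meets $f^{-j}(\infty)$, so $f^{-j}(\Delta)\subset\Delta_{n+j-1}$. If $f$ is postcritically fixed, then each critical point reaches a fixed point within $j=|P_f|-d+1$ iterations. Thus $N\le n+j\le3|P_f|$.
\end{proof}

\subsection{Quartic Maps of High Level}

\begin{proof}[Proof of Theorem~\ref{Thm_Level}, lower bound]
For $\eps>0$, the polynomial $(z^2-1)^2+\eps$ has four simple non-real roots. Its Newton map
\[
f(z)=\frac{(z^2-1)(3z^2+1)-\eps}{4z(z^2-1)}
\]
is real and odd. The poles are $0$ and $\pm1$, and the critical points other than the roots are $\pm c$, where $c=1/\sqrt3$. On $(0,1)$ we have $f(x)>x$. There $f$ has its minimum at $c$, and it increases to $+\infty$ on $[c,1)$. Put $v_j:=f^{\circ j}(c)$.

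Fix $n\ge1$. As $\eps\to0$, the map $f$ tends to $(3z^2+1)/(4z)$ away from $\pm1$, and this limit sends $[c,1)$ into itself. So for small $\eps$ we have $v_1,\dots,v_n<1$. For large $\eps$ we have $v_1>1$. Take the least $\eps$ for which some $v_j$ with $j\le n$ equals $1$. Then $j=n$, since otherwise $v_{j+1}>1$ for slightly smaller $\eps$. For this parameter,
\[
c=v_0<v_1<\dots<v_n=1.
\]
So $f$ is postcritically fixed. The set $P_f$ consists of the four roots, $\infty$, and $\pm v_1,\dots,\pm v_n$.

Lift the interval from $v_1$ to $0$, starting at $c$ and entering the upper half plane. The lift could return to $\R$ only at a critical point, and $[0,v_1)$ contains no critical value. So it ends at the unique zero of $f$ in the upper half plane, which is purely imaginary. Reflecting this arc in both axes yields a closed curve $\sigma\subset f^{-1}([-v_1,v_1])$ that winds once around each point of $(-c,c)$.

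Let $I_j:=[-v_j,v_j]$. The real line avoids the basins, so $\Delta_0\cap I_n=\emptyset$. Suppose $\Delta_i\cap I_{j+1}=\emptyset$ with $0\le j<n$. Since $f(\Delta_{i+1})\subset\Delta_i$, the graph $\Delta_{i+1}$ avoids $\sigma$ and $\pm[c,v_j]$. It is connected and contains $\infty$, so it avoids $I_j$. By induction $\Delta_n\cap[-c,c]=\emptyset$. Thus $\Delta_n$ contains neither the pole $0$ nor the critical point $c$, and $N\ge n+2$.
\end{proof}

\section{Long Chains Are Realized}
\label{Sec_Sharp}

We first construct a topological model, then show that it is equivalent to a Newton map, and finally study its chains. Throughout this section $k:=\half$.

\subsection{The Model}
Choose real points
\[
\xi_1<p_1<\xi_2<p_2<\dots<p_{d-1}<\xi_d.
\]
Let $e_j$ be the closed vertical ray from $\xi_j$ up to $\infty$, and put $\Gamma:=[\xi_1,\xi_d]\cup e_1\cup\dots\cup e_d$. For $1\le i<d$, let $H_i$ be the face of $\Gamma$ above $p_i$. Let $H_0$ be the remaining face.

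For $1<j<d$, set
\[
(j^-,j^+):=\begin{cases}(j-1,\,j)&\text{if }j\le k,\\ (j,\,j-1)&\text{if }j>k.\end{cases}
\]
Choose a real point $c_j$ between $\xi_j$ and $p_{j^+}$, and a point $v_j\in H_{j^-}$. Let $\rho_j:=[\xi_j,v_j]$ and $\rho_j':=[\xi_j,c_j]$ be straight segments. Note that the indices $j^-$ are pairwise distinct and different from $k$. We define the \emph{legs} $L_j:=e_j\cup\rho_j$ for $1<j<d$, and $L_1:=e_1$, $L_d:=e_d$.

Define a map $g$ on $\Gamma$ by the following homeomorphisms between arcs, with $g(\xi_j)=\xi_j$, $g(c_j)=v_j$ and $g(p_i)=g(\infty)=\infty$:
\begin{gather*}
e_j\to e_j\quad(1\le j\le d),\qquad [\xi_1,p_1]\to e_1,\qquad [p_{d-1},\xi_d]\to e_d,\\
[\xi_j,p_{j^-}]\to e_j,\qquad \rho_j'\to\rho_j,\qquad [c_j,p_{j^+}]\to L_j\qquad(1<j<d).
\end{gather*}
For $i\ge1$, the image of $\partial H_i$ runs once around an arc in $L_i\cup L_{i+1}$. The image of $\partial H_0$ runs once around the star $L_1\cup\dots\cup L_d$, with the matching orientation. So $g$ extends to an orientation-preserving homeomorphism from each $H_i$ onto $\Cc\sm g(\partial H_i)$. The face $H_{j^-}$ contains only one of the arcs $\rho_j\sm\{\xi_j\}$, and $\rho_j'$ meets $g(\partial H_{j^-})$ only at its endpoint $\xi_j$. We may therefore require that $g(\rho_j)=\rho_j'$.

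The result is a branched cover of degree $d$. The points $\xi_j$ and $c_j$ are critical. There are $2d-2$ of them, so they are simple and there are no others. The $\xi_j$ are fixed and the $c_j$ have period $2$. The tree
\[
T:=\bigcup_j e_j\cup\bigcup_{1<j<d}(\rho_j\cup\rho_j')
\]
is mapped homeomorphically onto itself. Its vertex set $X$, consisting of $\infty$ and all $\xi_j$, $c_j$, $v_j$, contains the postcritical set.

All critical points in $g^{-1}(L_j)$ lie in the component that contains $e_j$. By the Riemann--Hurwitz formula this component has degree at most $3$, and at most $2$ if $j\in\{1,d\}$. So the only preimages of $\infty$ in it are $\infty$ and the points $p_i$ next to $\xi_j$. Hence
\begin{equation}
\label{Eq_Legs}
\begin{gathered}
\text{for $i\notin\{j-1,j\}$, the component of $g^{-1}(L_j)$ containing $p_i$}\\
\text{maps homeomorphically onto $L_j$.}
\end{gathered}
\end{equation}

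\subsection{The Model Is Unobstructed}
A simple closed curve in $\Cc\sm X$ is \emph{essential} if each side contains at least two points of $X$. A \emph{multicurve} $\Sigma$ is a non-empty finite set of disjoint, pairwise non-isotopic essential curves. Its transition matrix has entries $M_{\gamma\delta}=\sum1/\deg(g|_{\gamma'})$, where $\gamma'$ runs over the components of $g^{-1}(\gamma)$ isotopic to $\delta$. We call $\Sigma$ an \emph{irreducible obstruction} if $M$ is irreducible and has spectral radius at least $1$. We use the following case of Thurston's theorem; the hypothesis on fixed critical points makes the orbifold hyperbolic.

\begin{theorem}[Thurston; \cite{DH}, {\cite[Theorem~3.1]{PT}}]
\label{Thm_Thurston}
Let $g$ be an orientation-preserving branched cover of the sphere with at least three fixed critical points. Let $X$ be a finite forward invariant set containing all critical values. If there is no irreducible obstruction, then there are a rational map $f$ and orientation-preserving homeomorphisms $\phi_0,\phi_1$, isotopic relative to $X$, with $\phi_0\circ g=f\circ\phi_1$. \qed
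\end{theorem}

The first half of the next proof is the method of Pilgrim and Tan Lei \cite{PT} of intersecting obstructions with invariant arcs.

\begin{lemma}[No obstruction]
The model $(g,X)$ has no irreducible obstruction.
\end{lemma}

\begin{proof}
Suppose $\Sigma$ is one. Let $\iota(\gamma)$ be the least number of intersections with $T$ in the isotopy class of $\gamma$. It is positive for essential curves. If $\gamma$ is in minimal position, then
\[
\sum_{\gamma'\subset g^{-1}(\gamma)}|\gamma'\cap T|=\iota(\gamma),
\]
because $g\colon T\to T$ is bijective. So $M\iota\le\iota$, and equality holds by the Perron--Frobenius theorem. Consequently, if $\gamma$ represents a class of $\Sigma$ and is in minimal position, then each $\gamma'$ that meets $T$ has the same two properties and maps with degree one. Thus $M$ is an irreducible non-negative integer matrix of spectral radius $1$, and hence a permutation matrix. So exactly one component $\gamma'$ meets $T$. It satisfies $\gamma'\cap g^{-1}(T)=\gamma'\cap T$, since both sets have $\iota(\gamma)$ points.

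It follows that every component $\alpha$ of $\gamma\sm T$ lifts to a component $\alpha'$ of $\gamma'\sm T$. As $\Gamma\subset g^{-1}(T)$, the arc $\alpha'$ lies in a single face $H_i$. The same argument applies to $\gamma'$ and gives a lift $\alpha''$ of $\alpha'$ in a single face.

Each edge of $T$ has two sides, and $g$ acts on the set of all sides as an involution. For a side $s$, let $h(s)$ be the index of the adjacent face of $\Gamma$. Give $s$ the label $(h(s),h(gs))$. The existence of $\alpha''$ and $\alpha'$ shows that the two ends of $\alpha$ lie on sides with equal labels.

The sides of $\rho_j$ have labels $(j^-,j^+)$ and $(j^-,0)$. Those of $\rho_j'$ have labels $(j^+,j^-)$ and $(0,j^-)$. Each of these labels occurs only once. The sides of the $e_j$ have labels $(i,i)$, and each of these occurs twice, on the two sides that form the corner of $H_i$ at $\infty$. By minimality, $\alpha$ cannot have both ends on the same side. So every $\alpha$ cuts off a corner at $\infty$ from the disk $\Cc\sm T$. Then $\gamma$ is isotopic to a small circle around $\infty$, and is not essential.
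\end{proof}

Let $f,\phi_0,\phi_1$ be given by Theorem~\ref{Thm_Thurston}, normalized so that $\phi_0(\infty)=\infty$. The map $f$ has degree $d$, fixes $\infty$, and has $d$ superattracting fixed points $a_j:=\phi_0(\xi_j)$. Partial fractions give $1/(z-f(z))=\sum_j1/(z-a_j)$. So $f$ is the Newton map of $\prod_j(z-a_j)$. All its critical points are periodic, so it is hyperbolic and postcritically finite. Each $U_{a_j}$ contains exactly one fixed ray; denote its closure by $R_j$.

By lifting the isotopy we obtain homeomorphisms $\phi_n$ with $\phi_n\circ g=f\circ\phi_{n+1}$, where $\phi_{n+1}$ is isotopic to $\phi_n$ relative to $g^{-n}(X)$.

\begin{lemma}[Channels of the model]
\label{Lem_Channels}
We can choose $\phi_0$ so that $\phi_n(g^{-n}(e_j))=f^{-n}(R_j)$ for all $n$ and $j$.
\end{lemma}

\begin{proof}
We may assume that $\phi_0(e_j)$ begins with a piece of an internal ray at $a_j$. Its lift $\phi_n(e_j)$ then consists of a piece of an internal ray and a tail that ends at $\infty$. The tails are lifts of a compact arc that avoids $P_f$, so their diameters tend to $0$ by hyperbolicity. The B\"ottcher map of $U_{a_j}$ extends continuously to $\ol\disk$ \cite[\S19]{Milnor}, and only the fixed ray lands at $\infty$. So the pieces of rays converge uniformly to $R_j$. Hence $\phi_n(e_j)$ is homotopic to $R_j$ relative to $\phi_0(X)$ for large $n$, and therefore so is $\phi_0(e_j)$.

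The arcs $\phi_0(e_j)$ have disjoint interiors, and so do the $R_j$. Thus the two arc systems are ambient isotopic relative to $\phi_0(X)$; see \cite[Sections~1.2 and~2.3]{FM}. After changing $\phi_0$ by this isotopy we have $\phi_0(e_j)=R_j$, and the lemma follows by lifting.
\end{proof}

\subsection{Chains to the Middle Pole}

\begin{proposition}[Omitting two roots disconnects]
\label{Prop_Omit}
Let $1\le x\le k<y\le d$. Put $\Lambda_0:=\bigcup_{j\ne x,y}e_j$ and $\Lambda_n:=g^{-n}(\Lambda_0)$. Then for every $n\ge1$, the points $p_k$ and $\infty$ lie in different components of $\Lambda_n$.
\end{proposition}

\begin{proof}
Each $\Lambda_n$ is a finite graph, possibly disconnected. We have $\Lambda_n\cap T=\Lambda_0$, since $g$ is injective on $T$. Call an edge of $\Lambda_n$ \emph{inner} if $g^{\circ n}$ maps it to an $e_j$ with $x<j<y$. We prove by induction that \emph{every inner edge of $\Lambda_n$ is a cut edge}, that is, it lies on no cycle. This is clear for $n=0$. Assuming it for $n$, we prove it for $n+1$, together with the assertion of the proposition for $n+1$.

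\textsc{Step 1.} Let $e$ be an inner edge of $\Lambda_n$ that is not in $\Lambda_0$. Removing its interior splits its component into two parts. One of them, say $Y$, avoids the connected set $\Lambda_0$. Then $Y$ lies in $\Cc\sm T$, which is simply connected and free of critical values. So each lift of $e$ is the only edge of $\Lambda_{n+1}$ that leaves a certain homeomorphic lift of $Y$. In particular, it is a cut edge. It remains to treat the lifts of the edges $e_j$ with $x<j<y$.

\textsc{Step 2.} Let $C$ be the component of $\Lambda_n$ containing $\infty$. Removing the interiors of the $e_j$ with $x<j<y$ splits $C$ into disjoint connected graphs $Z\ni\infty$ and $Y_j\ni\xi_j$. All edges of $Y_j$ at $\xi_j$ are inner. So $Y_j$ consists of $\xi_j$ and branches $e\cup Y$ as in Step~1. Hence each component of $g^{-1}(Y_j)$ contains exactly one preimage of $\xi_j$.

\textsc{Step 3.} Let $x\le i<y$. We claim that the component of $g^{-1}(Z)$ containing $p_i$ contains no other preimage of $\infty$. Let $S$ be the union of $\{\infty\}$ and the legs $L_j$ with $j<x$ or $j>y$. The set $Z\cup S$ meets the tree $L_x\cup\dots\cup L_y$ only at $\infty$. Near $\infty$ it agrees with $S$, and the legs $L_x,\dots,L_y$ are consecutive there. So we can push this tree slightly off $\infty$, making it disjoint from $Z\cup S$. Its complement is then a simply connected domain $O\supset Z\cup S$ in which all critical values lie on the tree $S$. Therefore each component of $g^{-1}(O)$ contains exactly one component of $g^{-1}(S)$. By \eqref{Eq_Legs}, the component of $g^{-1}(S)$ containing $p_i$ maps homeomorphically onto $S$. This proves the claim.

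\textsc{Step 4.} In $g^{-1}(C)$, collapse each component of $g^{-1}(Z)$ and of the $g^{-1}(Y_j)$ to a point. The edges of the quotient are the lifts of the $e_j$ with $x<j<y$. The only critical preimage of $\xi_j$ is $\xi_j$ itself. So by Step~2, each lift of $e_j$ that does not end at $\xi_j$ leads to a leaf of the quotient. The remaining lifts form the paths
\[
\infty\ \text{---}\ \xi_j\ \text{---}\ p_{j^-}\qquad(x<j<y).
\]
The indices $j^-$ occurring here, together with $k$, are pairwise distinct and lie in $\{x,\dots,y-1\}$. By Step~3, the points $\infty$, $p_k$ and $p_{j^-}$ remain pairwise distinct in the quotient. Thus the quotient is a forest in which $p_k$ is not connected to $\infty$. Since $g^{-1}(C)$ is a union of components of $\Lambda_{n+1}$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Sharp}]
Take the Newton map $f$ constructed above, with the $\phi_n$ as in Lemma~\ref{Lem_Channels}. The point $p:=\phi_n(p_k)$ does not depend on $n\ge1$ and is a pole of $f$.

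Let $V$ be a component of $B_{a_j}$ and let $z\in\partial V\cap\Pi$. As $f$ is hyperbolic, $\partial V$ is locally connected, so some internal ray of $V$ lands at $z$. A high iterate of this ray is an internal ray of $U_{a_j}$ that lands at $\infty$, and hence is the fixed ray. So for all large $n$, the point $z$ is connected to the center of $V$ within $f^{-n}(R_j)$.

Now consider a chain from $p$ to $\infty$, and suppose that it misses both $B_{a_x}$ and $B_{a_y}$ for some $x\le k<y$. By the preceding paragraph, $p$ is connected to $\infty$ within $\bigcup_{j\ne x,y}f^{-n}(R_j)$ for large $n$. By Lemma~\ref{Lem_Channels} this contradicts Proposition~\ref{Prop_Omit}. So the chain visits the basins of all of $a_1,\dots,a_k$, or of all of $a_{k+1},\dots,a_d$. In either case it visits at least $\half$ different basins.
\end{proof}

\end{document}
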